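# On the Continuum Limits of a One-Particle String Bit Model for Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine continuum limits of the Lee–Mann string bit model of a two-dimensional open universe with one particle. Contrary to the earlier analysis, no finite Hubbard constant forces matter to be homogeneous. At finite couplings, with positive splitting and non-negative hopping constants, there are exactly three possibilities: the particle divides the universe into two empty ones, it is pinned to a boundary, or the universe collapses. For a broad range of couplings we prove that matter is necessarily homogeneous if and only if the Hubbard constant grows faster than the inverse cutoff. The transition amplitude is then that of an $sl(2)$ gravity model with a continuously variable weight.

## 1 Introduction

In two dimensions the sum over geometries can often be performed exactly, so general expectations about quantum gravity can be tested there. Lorentzian triangulations [1] are a prominent example. Their continuum limit agrees with quantization in the proper-time gauge [2] and with projectable Hořava–Lifshitz gravity [3], and a decorated version leads to a Calogero Hamiltonian with a variable coupling [4].

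String bit models give a Hamiltonian route to such limits. A time slice is a chain of links, which split and merge as time passes. Durhuus and Lee [5] solved the pure gravity models and embedded them in a family labelled by an $sl(2)$ weight $h$, where $h=1/2$ is an empty open universe and $h=1$ an empty closed one. Lee and Mann [6] then represented a particle by a link of a second kind. For special couplings, the homogeneous states of an open one-particle universe form an invariant subspace with $h=1$.

In Ref. [7] the same authors allowed the particle an arbitrary wave function. Using a polynomial ansatz, they concluded that homogeneity is forced when the splitting constants are tuned to $\xi=1$, $\eta=0$ and the Hubbard constant $K$ has a finite non-zero limit. They left the other values of the couplings as an open problem. We know of no later treatment.

Here we solve that problem and replace the homogeneity statement by a sharp criterion. The homogeneous states of Ref. [7] exist, but they do not exhaust the low-lying spectrum. What controls homogeneity is the product of $K$ and the cutoff, and the tuning of $\xi$ and $\eta$ is unnecessary. We use no ansatz for the eigenstates. Our tools are adapted from the convergence theory of semigroups [8] and quadratic forms [9], and from the theory of non-negative self-adjoint extensions [10, 11].

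The paper is arranged as follows. Section 2 defines the model and its continuum limit. Section 3 constructs the inhomogeneous eigenstates. Section 4 studies states bound to the boundaries. Section 5 classifies the limits and proves the homogeneity criterion, and Section 6 collects the results. Three estimates are proved in the Appendix.

## 2 The model

Let $|m,n\rangle$ be the time slice with $m\ge0$ empty links to the left of the matter link and $n\ge0$ to its right. In the large-$N$ limit these states form an orthonormal basis of $\mathcal H=\ell^2\otimes\ell^2$. The Hamiltonian of Ref. [7] is the real symmetric matrix whose non-zero elements are

$$
\begin{aligned}
\langle m,n|H|m,n\rangle&=m+n+\tfrac12+V-\gamma K(\delta_{m0}+\delta_{n0}),\\
\langle m+1,n|H|m,n+1\rangle&=-K,\\
\langle m+1,n|H|m,n\rangle&=\lambda(m+\xi+\eta\delta_{n0}),\\
\langle m,n+1|H|m,n\rangle&=\lambda(n+\xi+\eta\delta_{m0}).
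\end{aligned}\tag{1}
$$

Here $V$ is the mass, $K$ governs hopping, $\xi$ governs splitting of the matter link, and $\gamma,\eta$ are boundary couplings. We write $\epsilon$ for the cutoff, called $a_*$ in Ref. [7]. The continuum limit is $\epsilon\to0$ with

$$
\lambda=-\tau/2,\qquad \tau=e^{-\Lambda\epsilon^2/2},\qquad \Lambda>0,\qquad A:=2H/\epsilon .
$$

Euclidean evolution for a continuum time $T>0$ is $e^{-TA}$.

We first rewrite $H$. On $\ell^2$ let $(\nabla g)_m=g_{m+1}-g_m$, and let $P$ project on the site $0$. Then $(\nabla^*g)_m=g_{m-1}-g_m$ with $g_{-1}=0$. Subscripts 1 and 2 on $\nabla$ and $P$ indicate action on $m$ and $n$. Define the non-negative operators

$$
\begin{aligned}
\mathcal N&=m+n,\qquad B=P_1+P_2,\qquad D=(\nabla_1-\nabla_2)^*(\nabla_1-\nabla_2),\\
Y&=\tfrac12\nabla_1^*\nabla_1P_2+\tfrac12P_1\nabla_2^*\nabla_2+P_1P_2,
\end{aligned}
$$

and put

$$
\begin{aligned}
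S_\xi&=\tfrac12\nabla_1^*(m+\xi)\nabla_1+\tfrac12\nabla_2^*(n+\xi)\nabla_2,\\
\mu&=\tfrac32+V-2K-2\xi,\qquad u=(1-\gamma)K+\tfrac12\xi-\eta-\tfrac12 .
\end{aligned}
$$

Then

$$
H=\mu+KD+\tau(S_\xi+uB+\eta Y)+(1-\tau)\big[\mathcal N+2\xi-1+(1-\gamma)KB\big].\tag{2}
$$

The off-diagonal elements clearly agree with Eq. (1). So do the diagonal ones, because the square bracket is the diagonal part of $S_\xi+uB+\eta Y$ and the diagonal part of $D$ is $2-B$. The first two constraints of Ref. [7] say that $\mu\to0$ and $u\to0$.

At $\tau=1$ we have $H=\mu+W$, where

$$
W=S_\xi+KD+uB+\eta Y=J\otimes1+1\otimes J+R,\tag{3}
$$

$$
J=\nabla^*c\,\nabla+uP,\qquad c_m=\tfrac12(m+\xi)+K,\qquad R=-K(\nabla_1^*\nabla_2+\nabla_1\nabla_2^*)+\eta Y .
$$

These matrices have finite range and at most linearly growing elements. They are therefore essentially self-adjoint on finitely supported vectors, by Nelson's commutator theorem [12] with comparison operator $\mathcal N+1$ (or $m+1$ for $J$). Since $S_\xi-S_1$ is bounded and $S_1\geq0$, we have $H\ge(1-\tau)\mathcal N-\mathrm{const}$, so $H$ has discrete spectrum.

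We write $X[f]=\langle f,Xf\rangle$ and take vectors to be real. Constants $C$ do not depend on $\epsilon$. We fix $\rho\in C_c^\infty(-1,1)$ with $0\le\rho\le1$ and $\rho=1$ near $0$.

Two known solutions will be used. The first is

$$
H_*=\tau S_1+(1-\tau)(\mathcal N+1),
$$

the sum of two $h=1/2$ Hamiltonians. Put $\omega=\sqrt{1-\tau^2}$ and $p=(1-\omega)/\tau=1-\sqrt\Lambda\,\epsilon+O(\epsilon^2)$. By Section 5.1 of Ref. [5], $H_*$ has eigenvalues $(Q+1)\omega$ with multiplicity $Q+1$, for $Q=0,1,\dots$. The levels up to $Q$ span the vectors $p^{m+n}$ times a polynomial of degree at most $Q$.

The second is the operator

$$
h_\nu=-\partial_LL\partial_L+\frac{\nu^2}{4L}+\Lambda L,\qquad \nu\ge0,
$$

on $L^2(\mathbb R_+)$. We define it by its complete set of Laguerre eigenfunctions $L^{\nu/2}e^{-\sqrt\Lambda L}\mathsf L_k^{(\nu)}(2\sqrt\Lambda L)$, with eigenvalues $(2k+\nu+1)\sqrt\Lambda$. By the Hille–Hardy formula [13], the kernel of $e^{-Th_\nu}$ is

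$$
G_\nu(L,L';T)=\frac{\sqrt\Lambda\;e^{-\sqrt\Lambda(L+L')\coth(\sqrt\Lambda T)}}{\sinh(\sqrt\Lambda T)}\;I_\nu\!\left(\frac{2\sqrt{\Lambda LL'}}{\sinh(\sqrt\Lambda T)}\right).\tag{4}
$$

This is the normalized amplitude of the $sl(2)$ model with $h=(1+\nu)/2$.

To take limits, identify $f\in\mathcal H$ isometrically with the step function equal to $f_{mn}/\epsilon$ on the cell $[\epsilon m,\epsilon m+\epsilon)\times[\epsilon n,\epsilon n+\epsilon)$ of $\mathbb R_+^2$. The coordinates $x,y$ are the lengths on the two sides of the particle, and $L=x+y$. A state is *homogeneous* if it depends only on $m+n$, or in the limit only on $L$. Let $\mathcal I$ be the projection of $L^2(\mathbb R_+^2)$ on step functions. The kernel of $e^{-TA}\mathcal I$ is $\epsilon^{-2}\langle m',n'|e^{-TA}|m,n\rangle$. Its limit, taken after integration against square-integrable initial and final states, is the transition amplitude $\tilde G$.

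More generally, let $\hat A$ have an orthonormal eigenbasis in some Hilbert space. Let $\mathcal I'$ be uniformly bounded linear maps from that space to $\mathcal H$, with $\|\mathcal I'F\|\to\|F\|$. We say that *$A$ converges to $\hat A$ along $\mathcal I'$* if

$$
\|\mathbf 1_{|A-E|>\delta}\,\mathcal I'\Psi\|\to0\tag{5}
$$

for every $\delta>0$ and every basis vector $\Psi$, where $E$ is its eigenvalue. By linearity and density, $\|\phi(A)\mathcal I'F-\mathcal I'\phi(\hat A)F\|\to0$ for all $F$ and all bounded continuous $\phi$. Thus real-time amplitudes converge. Euclidean amplitudes converge too if $A\ge-C$.

## 3 Inhomogeneous Eigenstates

We begin with an example that satisfies all the hypotheses under which Ref. [7] asserts homogeneity.

**Theorem 3.1.** *Let $\xi=\gamma=1$, $\eta=0$ and $V=2K+\frac12$, with $K>0$ fixed. Then $H$ has an eigenstate of energy $2\sqrt\Lambda\,\epsilon+O(\epsilon^2)$ that is orthogonal to all homogeneous states. Suitably normalized, it converges to $(x-y)e^{-\sqrt\Lambda(x+y)}$.*

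**Proof.** Here $H=H_*+KD$. Both terms preserve the states that are odd under $m\leftrightarrow n$. On these states the lowest eigenvalue of $H_*$ is $2\omega$, with eigenvector $f_{mn}=(m-n)p^{m+n}$, and the others are at least $3\omega$. Summing geometric series gives

$$
\|f\|^2=\frac{2p^2}{(1-p^2)^4},\qquad D[f]=\frac{4p^2}{(1-p^2)^2}.
$$

The lowest odd eigenvalue of $H$ therefore lies between $2\omega$ and $2\omega+2K(1-p^2)^2$. The component of its unit eigenvector orthogonal to $f$ has squared norm at most $2K(1-p^2)^2/\omega=O(\epsilon)$. Q.E.D.

Now let $V,K,\gamma,\xi,\eta$ have arbitrary Maclaurin expansions in $\epsilon$, as in Ref. [7]. We call this the case of *finite couplings*. Until Subsection 5.4, the symbols $K,\xi,\eta,u,J,R,W$ denote values at $\epsilon=0$, and a dot denotes $2\,d/d\epsilon$ there. Put $\mu_0=\mu|_{\epsilon=0}$, $\sigma=\dot\mu$ and $\Lambda_\epsilon=2(1-\tau)/\epsilon^2\to\Lambda$. Eq. (2) gives

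$$
A=\frac{2\tau}{\epsilon}(W+\mu_0)+\Lambda_\epsilon\,\epsilon\mathcal N+\sigma+\dot W+O(\epsilon),\tag{6}
$$

where $\dot W$ is bounded and the error is in operator norm.

**Theorem 3.2.** *For arbitrary real finite couplings with $\mu_0=0$, the operator $A$ converges along $\mathcal I$ to*

$$
\hat A_0=h_0\otimes1+1\otimes h_0+\sigma .
$$

**Proof.** We first solve the difference equation $J\theta=0$. If no $c_k$ vanishes, take

$$
\theta_m=1+u\sum_{k<m}\frac1{c_k}=2u\log(m+1)+O(1).
$$

If $c_j=0$, take $\theta_m=0$ for $m\le j$ and $\theta_m=1$ for $m>j$. In either case divide $\theta$ by its value at $\lfloor1/\epsilon\rfloor$. Then $|\theta_m|+(m+1)|(\nabla\theta)_m|\le C$ as long as $\epsilon m$ is bounded. Moreover $\theta_m\to1$ and $m(\nabla\theta)_m\to0$ when $\epsilon m\to x>0$.

Let $\Phi$ be smooth on the closed quadrant, with compact support not containing the origin. Put

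$$
\Theta_{mn}=\theta_m\theta_n,\qquad \Phi_{mn}=\Phi(\epsilon m,\epsilon n),\qquad f_{mn}=\epsilon\,\Theta_{mn}\Phi_{mn}.
$$

We claim that $f\to\Phi$ and $Af\to\hat A_0\Phi$ in $L^2$, with $\hat A_0$ acting as a differential expression. All the step functions involved are supported in a fixed compact set. It therefore suffices to show that they are uniformly bounded and converge pointwise for $x,y>0$.

This is clear for $f$ and $\epsilon\mathcal Nf$. Also $\dot Wf\to0$, since $\dot W$ has bounded elements and its rows sum to zero away from the axes. For the remaining term, at a site $v=(m,n)$ we have

$$
(W(\Theta\Phi))_v=\Phi_v(W\Theta)_v+\sum_{v'\ne v}W_{vv'}\Theta_{v'}(\Phi_{v'}-\Phi_v).\tag{7}
$$

By Eq. (3), $W\Theta=R\Theta$, which is bounded by $C/[(m+1)(n+1)]$. On the support of $\Phi$ we have $m+n\ge1/(C\epsilon)$. Hence $2/\epsilon$ times the first term of Eq. (7) is bounded, and it tends to zero for $x,y>0$.

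For $m,n\ge1$, the neighbours $(m\pm1,n)$ contribute to $2/\epsilon$ times the sum the amount

$$
-\theta_n\Big\{\big[\theta_{m-1}+(m+\xi)(\theta_{m+1}-\theta_{m-1})\big]\Phi_x+\tfrac12\epsilon m(\theta_{m+1}+\theta_{m-1})\Phi_{xx}\Big\}+O(\epsilon).
$$

This is bounded and tends to $-(x\Phi_x)_x$. The neighbours $(m,n\pm1)$ likewise give $-(y\Phi_y)_y$. Hopping contributes

$$
-2K(\Theta_{m+1,n-1}-\Theta_{m-1,n+1})(\Phi_x-\Phi_y)+O(\epsilon),
$$

which is bounded and tends to zero. On the axes the matrix elements change by bounded amounts, so the uniform bound persists. This proves the claim.

Let $\Psi$ be a product eigenfunction of $\hat A_0$ with eigenvalue $E$. The claim implies

$$
\limsup_{\epsilon\to0}\|\mathbf 1_{|A-E|>\delta}\,\mathcal I\Psi\|\le\|\Psi-\Phi\|+\delta^{-1}\|(\hat A_0-E)\Phi\|.
$$

Choose $\Phi=\chi(L)\Psi$ with $\chi(L)=\rho(M^{-1}\log L)$. Then

$$
(\hat A_0-E)\Phi=-(L\chi''+2\chi')\Psi-2\chi'(x\Psi_x+y\Psi_y).
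$$

This is bounded by $C/(ML)$ and supported in $e^{-M}<L<e^M$. The area element is $L\,dL$, so its squared norm is $O(1/M)$. Letting $M\to\infty$ proves Eq. (5). Q.E.D.

Taking $\Psi$ to be an odd combination of eigenfunctions shows that inhomogeneous eigenstates occur at every level $Q\ge1$, for all these couplings.

The discrepancy with Ref. [7] has a simple origin. The constraints that remove these states there come from solving the boundary equations at order $\epsilon$ with polynomial corrections only. But for $u=0$, the operator $J$ maps the sequence $\sum_{k<m}c_k^{-1}\sim2\log m$ to $-\delta_{m0}$. A boundary mismatch can thus be absorbed by a logarithmic correction, which the polynomial ansatz excludes.

## 4 Bound States at the Boundaries

Euclidean evolution is sensitive to the bottom of the spectrum. Let

$$
E_W=\inf\operatorname{spec}W,\qquad E_J=\inf\operatorname{spec}J .
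$$

If $\mu_0+E_W>0$, Eq. (6) gives $\|e^{-TA}\|\to0$. If $\mu_0+E_W<0$, a finitely supported trial state gives $\|e^{-TA}\|\to\infty$. The evolution can therefore remain bounded without tending to zero only if the mass is tuned so that

$$
\mu_0=-E_W.\tag{8}
$$

In that case $A\ge-C$, and $z$ will denote any fixed, sufficiently large number.

From now on we assume $\xi>0$ and $K\ge0$. The couplings $\eta$ and $\gamma$ remain arbitrary.

**Lemma 4.1.** *The essential spectrum of $J$ contains $0$. If $u\ge0$, then $E_J=0$. If $u<0$, the negative spectrum of $J$ consists of the simple eigenvalue $E_J$. Its unit eigenvector $\varphi$ has $\varphi_0\ne0$ and decays faster than any power.*

**Proof.** For $\Phi\in C_c^\infty(0,\infty)$, the vectors $g_m=\Phi(m/M)$ satisfy $\|Jg\|=O(\|g\|/M)$, so $0$ is in the essential spectrum. Since $c_m>0$, we have $J\ge0$ for $u\ge0$.

For $u<0$, the rank-one term $uP$ produces at most one negative eigenvalue. It does produce one, because $g_m=\rho(M^{-1}\log(m+1))$ has $J[g]=u+O(1/M)$. The recurrence would give $\varphi=0$ if $\varphi_0$ vanished.

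For the decay we use Agmon's method [14]. If $\chi$ is finitely supported and $\chi_0=0$, then

$$
|E_J|\,\|\chi\varphi\|^2\le(J-E_J)[\chi\varphi]=\sum_mc_m(\nabla\chi)_m^2\,\varphi_m\varphi_{m+1}.
$$

Taking $\chi_m=m^{k/2}\rho(m/M)$ and $M\to\infty$ gives $\sum m^k\varphi_m^2\le C_k\sum(m+1)^{k-1}\varphi_m^2$. Induction on $k$ completes the proof. Q.E.D.

**Lemma 4.2.** *If $\phi$ is continuous and vanishes at infinity, then $\phi(W)-\phi(W-R)$ is compact. The essential spectrum of $W$ begins at $E_J$, so $E_W\le E_J$.*

**Proof.** Unit vectors $g$ in the range of $\mathbf 1_{J\le E}$ satisfy $\sum c_m(\nabla g)_m^2\le E+|u|$. Since $c_m\to\infty$, the operator $\nabla\mathbf 1_{J\le E}$ is compact. The same is then true with $\nabla$ replaced by $P$, $\nabla^*$ or $\nabla^*\nabla$.

Each term of $R$ is a tensor product of two of these four operators. Hence $R\,\mathbf 1_{W-R\le E}$ is compact for every $E$. As $R$ is bounded, $R(W-R+i)^{-1}$ is a norm limit of compact operators. The two resolvents thus differ by a compact operator, and the Stone–Weierstrass theorem gives the first statement. The second follows from Weyl's theorem [12], Eq. (3) and Lemma 4.1. Q.E.D.

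The state $\varphi$ describes a particle bound to one boundary. An eigenvalue of $W$ below $E_J$ binds both boundaries to the particle. The next theorem says when this happens.

**Theorem 4.1.** *There is a finite number $\eta_c=\eta_c(\xi,K,u)$ such that $E_W=E_J$ for $\eta\ge\eta_c$ and $E_W<E_J$ for $\eta<\eta_c$. It satisfies $\eta_c\ge\frac12(E_J-\xi)-u$. If $u\ge0$, then $\eta_c\le-\frac13\min(1,\xi)$.*

**Proof.** Fix $\xi,K,u$, and hence $E_J$. Since $Y\ge0$, the set of $\eta$ for which $W\ge E_J$ is closed and contains every number larger than one of its members. The expectation of $W$ in $|0,0\rangle$ is $\xi+2u+2\eta$, which gives the lower bound.

For $u<0$ the set is non-empty by Lemma A.1. For $u\ge0$, combine $S_\xi\ge\min(1,\xi)S_1$ with the inequality $Y\le3S_1$ of Lemma A.2. Q.E.D.

We also need to know which states acquire infinite energy. For $u<0$, let $\Pi_1,\Pi_2$ project the first and second tensor factors on $\varphi$.

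**Lemma 4.3.** *Assume Eq. (8). Let $g=g(\epsilon)$ be bounded in $\mathcal H$, with $g_{mn}\to0$ for each fixed $m,n$. Suppose that either (a) $E_W<E_J$, or (b) $u<0$ and $\|\Pi_1g\|+\|\Pi_2g\|\to0$. Then $(A+z)^{-1}g$ and $e^{-TA}g$ tend to zero in norm.*

**Proof.** Up to an error tending to zero, $g$ lies in a spectral subspace on which $W-R\ge E_W+\delta$, with $\delta>0$ fixed. In case (a) this holds because the only spectrum of $W-R$ below $E_J$ belongs to the single vector $\varphi\otimes\varphi$, when that exists. In case (b) it holds because $W-R\ge0$ on the common kernel of $\Pi_1$ and $\Pi_2$.

Fix $s>0$. By Eq. (6), $A+z\ge1+s(W-E_W)$ for small $\epsilon$. Invert this inequality and apply Lemma 4.2 to $\phi(t)=(1+s|t-E_W|)^{-1}$. Since $g$ tends weakly to zero in $\mathcal H$,

$$
\limsup\,\langle g,(A+z)^{-1}g\rangle\le\frac{C}{1+s\delta}.
$$

Now let $s\to\infty$. Both $(A+z)^{-2}$ and $e^{-2TA}$ are bounded by constant multiples of $(A+z)^{-1}$. Q.E.D.

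## 5 Classification of the Limits

Subsections 5.1–5.3 exhaust the finite couplings with $\xi>0$ and $K\ge0$, the mass being tuned by Eq. (8). When $K>0$, the coupling $\gamma$ makes $u$ independent of $\eta$. By Theorem 4.1, all three cases then occur for every $\xi$ and $K$.

### 5.1 Two Empty Open Universes

**Theorem 5.1.** *If $u\ge0$ and $\eta\ge\eta_c$, then $\mu_0=0$ and*

$$
\tilde G(x,y;x',y';T)=e^{-\sigma T}\,G_0(x,x';T)\,G_0(y,y';T).\tag{9}
$$

**Proof.** Here $E_W=E_J=0$. Thus $A\ge-C$, and Theorem 3.2 applies. Q.E.D.

Ref. [7] obtained Eq. (9) for $K=\eta=0$ and $\xi=1$. It holds throughout this region, and in particular the constraint $u=0$ is not needed.

### 5.2 Matter Pinned to a Boundary

For $F\in L^2(\mathbb R_+)$ let $(\iota F)_n=\epsilon^{-1/2}\int_{\epsilon n}^{\epsilon n+\epsilon}F$. When $u<0$, define

$$
\mathcal I_b(F_1,F_2)=\varphi\otimes\iota F_1+\iota F_2\otimes\varphi .
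$$

The two terms describe a macroscopic universe with the particle at its left or right end. They are asymptotically orthogonal, so $\mathcal I_b$ preserves norms in the limit.

**Theorem 5.2.** *If $u<0$ and $\eta\ge\eta_c$, then $\mu_0=|E_J|>0$, and $A$ converges along $\mathcal I_b$ to $(h_0\oplus h_0)+\sigma_b$, where $\sigma_b=\sigma+\dot J[\varphi]$. The amplitude between ends $i$ and $j$ is*

$$
\tilde G_{ij}(L,L';T)=\delta_{ij}\,e^{-\sigma_bT}\,G_0(L,L';T).\tag{10}
$$

*States with the particle in the interior disappear: $e^{-TA}\mathcal IF\to0$ for all $F\in L^2(\mathbb R_+^2)$.*

**Proof.** The last statement follows from Lemma 4.3(b), first for $F$ supported away from the axes and then by density.

Put $Z=(2\tau/\epsilon)(W-E_J)\ge0$. Let $t=\varphi\otimes\iota\Phi$ with $\Phi\in C_c^\infty(0,\infty)$. Eq. (3), Taylor's theorem and the decay of $\varphi$ give

$$
\begin{aligned}
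Zt&=-\varphi\otimes\iota\big((L\Phi')'\big)+2K\,(\nabla-\nabla^*)\varphi\otimes\iota\Phi'+o(1),\\
\dot Wt&=\dot J\varphi\otimes\iota\Phi+o(1),\qquad
\epsilon\mathcal Nt=\varphi\otimes\iota(L\Phi)+o(1).
\end{aligned}\tag{11}
$$

The vectors $(\nabla-\nabla^*)\varphi$ and $\dot J\varphi-\dot J[\varphi]\varphi$ are orthogonal to $\varphi$. The terms containing them therefore satisfy the hypotheses of Lemma 4.3(b).

Fix $\Psi=(\Psi_1,\Psi_2)$ and let $f=(A+z)^{-1}\mathcal I_b\Psi$. By that lemma, $f$ is asymptotically orthogonal to the terms just mentioned. By Eq. (6), $\|f\|^2+Z[f]+\epsilon\mathcal N[f]\le C$. Let $(F_1,F_2)$ be a weak limit point of $\mathcal I_b^*f$. Pairing $f$ with $(A+z)t$ gives

$$
\langle F_1,(h_0+\sigma_b+z)\Phi\rangle=\langle\Psi_1,\Phi\rangle.\tag{12}
$$

It remains to find the boundary condition at $L=0$. Positivity determines it, much as it does for a point interaction in the plane (cf. [10, 11]). Apply the Cauchy–Schwarz inequality for the forms $\epsilon\mathcal N$ and $Z$ to $f$ and $t$. In the limit, Eq. (11) gives

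$$
|\langle F_1,L\Phi\rangle|\le C\|\sqrt L\,\Phi\|,\qquad |\langle F_1,(L\Phi')'\rangle|\le C\|\sqrt L\,\Phi'\|.
$$

The first bound shows that $\sqrt LF_1\in L^2$. By the Riesz theorem, the second shows that $LF_1'=\sqrt L\,v+\alpha$ for some $v\in L^2$ and some constant $\alpha$. Hence $F_1=\alpha\log L+O(\sqrt{\log L})$ as $L\to\infty$, and square integrability forces $\alpha=0$. Thus $\sqrt LF_1'\in L^2$.

By Lemma A.3, $F_1$ lies in the form domain of $h_0$, and $C_c^\infty(0,\infty)$ is dense in that domain. Eq. (12) therefore gives $F_1=(h_0+\sigma_b+z)^{-1}\Psi_1$. The same argument applies to $F_2$.

If $\Psi$ is a unit eigenvector of the limiting operator with eigenvalue $E$, we have shown that

$$
\langle\mathcal I_b\Psi,(A+z)^{-1}\mathcal I_b\Psi\rangle\to(E+z)^{-1}
$$

for all large $z$. By the continuity theorem for Stieltjes transforms, the spectral measure of $\mathcal I_b\Psi$ concentrates at $E$. This is Eq. (5). Q.E.D.

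So the mass constraint $\mu_0=0$ of Ref. [7] is not necessary for a continuum limit either. In this phase it is shifted by the binding energy.

### 5.3 A Collapsed Universe

**Theorem 5.3.** *If $\eta<\eta_c$, then $\|e^{-TA}g\|\to0$ for every bounded family $g$ with $g_{mn}\to0$ at each fixed $m,n$. In particular, all amplitudes between universes of non-zero physical length vanish.*

**Proof.** By Theorem 4.1, $E_W<E_J$. Apply Lemma 4.3(a). Q.E.D.

### 5.4 The Onset of Homogeneity

The energy shift in Theorem 3.1 is $O(K\epsilon^2)$, whereas the level spacing is of order $\epsilon$. This suggests letting $K\ge0$ depend on the cutoff, with

$$
\epsilon K\to\kappa\in[0,\infty],\qquad 2\mu/\epsilon\to\sigma .
$$

We assume that $\xi,\eta,u$ differ by $O(\epsilon)$ from constants

$$
\xi_0>0,\qquad\eta_0\ge0,\qquad u_0\ge0.\tag{13}
$$

If $\kappa>0$ and $\xi_0\ge1$, we also allow $-1/16<u_0<0$.

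Define

$$
\begin{aligned}
b[F]&=\int_0^\infty\big[F(0,s)^2+F(s,0)^2\big]\,ds,\\
q_\kappa[F]&=\iint\big[xF_x^2+yF_y^2+(\Lambda L+\sigma)F^2+2\kappa(F_x-F_y)^2\big]\,dx\,dy+2u_0\,b[F].
\end{aligned}\tag{14}
$$

The domain $\mathcal V_\kappa$ of this form is as follows, with the natural Hilbert norm in each case.

- For $\kappa=0$, we require $\iint[xF_x^2+yF_y^2+(1+L)F^2]<\infty$ and omit the term $2u_0b[F]$.
- For $0<\kappa<\infty$, we also require $F_x-F_y\in L^2$ and $b[F]<\infty$. Such functions are locally $H^1$ up to the axes, away from the origin, so $b$ is defined.
- For $\kappa=\infty$, we further require $F=F(L)$ and omit the term containing $\kappa$.

**Theorem 5.4.** *The form $q_\kappa$ defines a self-adjoint operator $\hat A_\kappa$ with discrete spectrum on the $L^2$ closure of $\mathcal V_\kappa$. Extend both semigroups by zero to $L^2(\mathbb R_+^2)$. Then, for every $T>0$,*

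$$
\|e^{-TA}-e^{-T\hat A_\kappa}\|\to0 .
$$

*For $\kappa=0$ the amplitude is Eq. (9). For $\kappa=\infty$ it is*

$$
\tilde G(x,y;x',y';T)=\frac{e^{-\sigma T}}{\sqrt{LL'}}\,G_\nu(L,L';T),\qquad\nu=\sqrt{1+16u_0}.\tag{15}
$$

*All eigenstates of $H$ with energy $O(\epsilon)$ become homogeneous if and only if $\kappa=\infty$.*

**Proof.** *An energy bound.* Put

$$
\mathcal E=1+\epsilon\mathcal N+\epsilon^{-1}(S_1+KD+B),
$$

omitting $B$ when $\kappa=0$. If $\kappa>0$, then $1/K=O(\epsilon)$. Lemma A.2 then gives, for every $\delta>0$,

$$
B\le(16+\delta)S_1+\delta KD+C_\delta\,\epsilon .
$$

Note that $(1-\gamma)K=u+\eta+\frac12(1-\xi)$ is bounded, and that the $O(\epsilon)$ corrections to $\xi,\eta,u$ change $A$ by a uniformly bounded operator. Together with $S_{\xi_0}\ge\min(1,\xi_0)S_1$, Eq. (2) therefore yields

$$
A+z\ge C^{-1}\mathcal E\tag{16}
$$

for large fixed $z$, in all the allowed cases.

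For a test function $\Phi$ as in Lemma A.3, let $\Phi^\epsilon_{mn}=\epsilon\Phi(\epsilon m,\epsilon n)$. When $\kappa=\infty$ we have $D\Phi^\epsilon=0$ exactly. Apply Eq. (16) to $\Phi^\epsilon$ and let $\epsilon\to0$. By Lemma A.3, $q_\kappa+z$ is then equivalent to the squared norm of $\mathcal V_\kappa$. So $q_\kappa$ is closed and bounded below. Its operator has compact resolvent, because $\mathcal V_\kappa$ embeds continuously in the form domain $\mathcal V_0$ of $\hat A_0$.

*Compactness.* Suppose $\mathcal E[f]\le C$ along a sequence $\epsilon\to0$. Then $H_*[f]\le C\epsilon$, so $f$ lies within $C/\sqrt{Q+1}$ of the span of the levels of $H_*$ up to $Q$. This finite-dimensional space converges to the space of polynomials of degree at most $Q$ times $e^{-\sqrt\Lambda L}$. Hence a subsequence of $f$ converges in $L^2$ to some $F$.

The difference quotients $\partial_i^\epsilon f=\epsilon^{-1}\nabla_if$ converge to the derivatives of $F$ as distributions. They are bounded in $L^2$ with weights $x$ and $y$ respectively, so $F\in\mathcal V_0$. If $\kappa>0$, we also have

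$$
\|\partial_1^\epsilon f-\partial_2^\epsilon f\|^2\le C/(\epsilon K).
$$

Thus $F_x-F_y\in L^2$, and it vanishes if $\kappa=\infty$. Both quotients are then bounded in $L^2$ on each region $L\ge\delta$, and converge weakly there.

For $\kappa>0$ and smooth $\Phi$ with compact support away from the origin, telescoping gives

$$
\int(f\Phi^\epsilon)(0,s)\,ds=-\iint\partial_1^\epsilon(f\Phi^\epsilon)\;\to\;-\iint(F\Phi)_x=\int(F\Phi)(0,s)\,ds,
$$

where products are those of step functions. The same holds on the other axis. Since $b[f]=\epsilon^{-1}B[f]$ is bounded, the boundary values converge weakly in $L^2$. Thus $F\in\mathcal V_\kappa$ in every case.

*Convergence.* For a test function $\Phi$, Eq. (2) reads

$$
\begin{aligned}
\langle f,A\Phi^\epsilon\rangle=\iint\Big[&\tau\epsilon(m+\xi+\eta\delta_{n0})\,\partial_1^\epsilon f\,\partial_1^\epsilon\Phi^\epsilon+\tau\epsilon(n+\xi+\eta\delta_{m0})\,\partial_2^\epsilon f\,\partial_2^\epsilon\Phi^\epsilon\\
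&+2\epsilon K(\partial_1^\epsilon f-\partial_2^\epsilon f)(\partial_1^\epsilon\Phi^\epsilon-\partial_2^\epsilon\Phi^\epsilon)+(\Lambda L+\sigma)f\Phi^\epsilon\Big]\\
&+2\tau u\,b(f,\Phi^\epsilon)+o(1).
\end{aligned}
$$

The boundary term vanishes if $\kappa=0$, and the hopping term vanishes if $\kappa=\infty$. The weak convergence just established shows that the limit is $q_\kappa(F,\Phi)$.

Now let $g\to g_0$ weakly in $L^2(\mathbb R_+^2)$, and put $f=(A+z)^{-1}\mathcal Ig$. By Eq. (16), $\mathcal E[f]\le C$. Every limit point $F$ satisfies $(q_\kappa+z)(F,\Phi)=\langle g_0,\Phi\rangle$ for all test functions. Lemma A.3 gives $F=(\hat A_\kappa+z)^{-1}g_0$, so $f$ converges strongly to this vector.

So does $(\hat A_\kappa+z)^{-1}g$, by compactness. Every sequence of unit vectors has a weakly convergent subsequence, and hence the resolvents converge in norm. The semigroup is a continuous function of the resolvent that vanishes at zero, so it converges in norm too.

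*The homogeneous limit.* For $\kappa=\infty$, write $F=\psi(L)/\sqrt L$. This identifies the homogeneous subspace isometrically with $L^2(\mathbb R_+)$. On test functions,

$$
q_\infty[F]=\int_0^\infty\Big[L\psi'^2+\Big(\frac{1+16u_0}{4L}+\Lambda L+\sigma\Big)\psi^2\Big]dL .
$$

Since $\nu>0$, the eigenfunctions of $h_\nu$ correspond to elements of $\mathcal V_\infty$. They satisfy the eigenvalue equation against all test functions and are complete. Thus $\hat A_\infty$ corresponds to $h_\nu+\sigma$, which gives Eq. (15).

Finally, norm convergence implies convergence of the eigenvalues and their spectral projections. For $\kappa=\infty$ all limiting eigenfunctions are homogeneous. For $\kappa<\infty$ they span $L^2(\mathbb R_+^2)$, and infinitely many are odd under $x\leftrightarrow y$. Q.E.D.

The derivative $\partial_x-\partial_y$ moves the particle at fixed total length. The $\kappa$ term in Eq. (14) is therefore the kinetic energy of a non-relativistic particle with inertial mass $1/(4\kappa)$. A finite Hubbard constant describes an infinitely heavy particle, and homogeneity is the limit of vanishing inertia.

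## 6 Conclusion

At finite couplings, the mass condition $\mu_0=0$ alone implies that the real-time limit consists of two empty open universes (Theorem 3.2). The Euclidean limit is the same if $W\ge0$, and otherwise the norm of the Euclidean evolution diverges. This covers every case left open in Ref. [7], as well as the case claimed there to be homogeneous.

For $\xi>0$ and $K\ge0$, allowing the mass to be tuned freely gives the following complete list.

| Couplings | Mass tuning | Continuum limit |
|---|---|---|
| $u\ge0,\ \eta\ge\eta_c$ | $\mu_0=0$ | two empty open universes, Eq. (9) |
| $u<0,\ \eta\ge\eta_c$ | $\mu_0=-E_J$ | particle pinned to either boundary, Eq. (10) |
| $\eta<\eta_c$ | $\mu_0=-E_W$ | no macroscopic universe |

In the range (13), matter is necessarily homogeneous exactly when $\epsilon K\to\infty$. The limit is then the $sl(2)$ gravity model with

$$
h=\tfrac12\left(1+\sqrt{1+16u_0}\right).
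$$

The $I_1$ amplitude of Refs. [6, 7] is the case $u_0=0$. Models with a continuous index were known from Refs. [4, 5]. With the negative values of $u_0$ allowed in Theorem 5.4, every weight $h>1/2$ is now realized by a single particle in a local string bit model. Finite non-zero values of $\kappa$ give the interpolating theories (14).

We have not treated diverging $K$ outside the stated range, or Euclidean limits with $\mu_0\ne0$ when $K<0$ or $\xi\le0$. These cases, and universes with several particles, remain to be studied.

## Appendix

### A Three Estimates

**Lemma A.1.** *Let $\xi>0$, $K\ge0$ and $u<0$. Then $X:=S_\xi+KD+uB-E_J$ satisfies $X\ge-CY$ for some $C$.*

**Proof.** Let $f$ be finitely supported. Put $s=Y[f]^{1/2}$ and $\hat\varphi=\varphi/\varphi_0$, and define

$$
\alpha_n=f_{0n}-\tfrac12f_{00}\hat\varphi_n,\qquad\beta_m=f_{m0}-\tfrac12f_{00}\hat\varphi_m,\qquad t_1=\hat\varphi\otimes\alpha,\qquad t_2=\beta\otimes\hat\varphi .
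$$

Then $r=f-t_1-t_2$ vanishes on both axes. All these sequences decay rapidly.

The quantities $|\alpha_0|$, $\|\nabla\alpha\|$ and $\|\nabla^*\alpha\|$ are $O(s)$. Hence $|\alpha_n|\le Cs\sqrt{n+1}$, and the inner product of $\alpha$ with a fixed rapidly decaying sequence is $O(s)$. Also

$$
2\langle\alpha,\nabla\alpha\rangle=-\alpha_0^2-\|\nabla\alpha\|^2=O(s^2).
$$

The same statements hold for $\beta$. By Eq. (3),

$$
Xt_1=\hat\varphi\otimes J\alpha-K(\nabla^*\hat\varphi\otimes\nabla\alpha+\nabla\hat\varphi\otimes\nabla^*\alpha).
$$

Let $S^{(1)}$ and $S^{(2)}$ be the two non-negative terms of $S_\xi$, acting on $m$ and $n$. Using $\langle\hat\varphi,J\alpha\rangle=E_J\langle\hat\varphi,\alpha\rangle$, we obtain

$$
\begin{aligned}
X[t_1]&=S^{(2)}[t_1]+O(s^2),\qquad\langle t_2,Xt_1\rangle=O(s^2),\\
\langle r,Xt_1\rangle&=\langle r,S^{(2)}t_1\rangle+O(s\|r\|),
\end{aligned}
$$

and the corresponding relations for $t_2$. Since $B[r]=0$, we have $X[r]\ge S_\xi[r]+|E_J|\,\|r\|^2$. Adding these,

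$$
X[f]\ge S^{(2)}[t_1+r]+S^{(1)}[t_2+r]+|E_J|\,\|r\|^2-Cs\|r\|-Cs^2\ge-C's^2 .
$$

Q.E.D.

**Lemma A.2.** *We have $Y\le3S_1$. Moreover, for every $\delta>0$,*

$$
B[f]\le(16+\delta)S_1[f]+C_\delta\|f\|\,D[f]^{1/2}.
$$

**Proof.** Let $f$ be finitely supported, and let $g_k$ be its mean on the line $m+n=k$. Counting the weight of each site gives

$$
(k+1)(k+2)(\nabla g)_k=\sum_{m+n=k}\big[(m+1)(\nabla_1f)_{mn}+(n+1)(\nabla_2f)_{mn}\big].
$$

The weights on the right sum to $(k+1)(k+2)$. The Cauchy–Schwarz inequality therefore yields

$$
\sum_k(k+1)(k+2)(\nabla g)_k^2\le2S_1[f].\tag{17}
$$

Since $\sum_k1/[(k+1)(k+2)]=1$, it follows that $f_{00}^2=g_0^2\le2S_1[f]$. The other terms of $Y$ are together at most $S_1$, so $Y\le3S_1$.

Next, the identity $\sum g_k^2=\sum(k+1)(g_k^2-g_{k+1}^2)$ gives Hardy's inequality

$$
\sum g_k^2\le4\sum(k+1)^2(\nabla g)_k^2 .
$$

For $\bar f_{mn}=g_{m+n}$, Eq. (17) thus gives $B[\bar f]=2\sum g_k^2\le16S_1[f]$.

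The remainder $r=f-\bar f$ has mean zero on each line, so it vanishes or changes sign there. Telescoping $r|r|$ along a line bounds each value of $r^2$ by twice the product of the norms of $r$ and of its differences on that line. Summing over the lines gives $B[r]\le4\|f\|D[f]^{1/2}$. The result follows from $B[f]^{1/2}\le B[\bar f]^{1/2}+B[r]^{1/2}$. Q.E.D.

**Lemma A.3.** *The following test functions are dense in $\mathcal V_\kappa$:*

- *for $\kappa=0$, smooth functions with compact support in the open quadrant;*
- *for $0<\kappa<\infty$, restrictions of functions in $C_c^\infty(\mathbb R^2\setminus\{0\})$;*
- *for $\kappa=\infty$, functions $\Phi(x+y)$ with $\Phi\in C_c^\infty(0,\infty)$.*

*Likewise $C_c^\infty(0,\infty)$ is dense in the space defined by $\int[LF'^2+(1+L)F^2]\,dL<\infty$. This space is the form domain of $h_0$, and $\mathcal V_0$ is that of $h_0\otimes1+1\otimes h_0$.*

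**Proof.** Truncating the values of $F$ reduces the problem to bounded $F$, by dominated convergence. We then apply cutoffs one after another, letting $M\to\infty$ each time.

First multiply by $\rho(L/M)$ to obtain bounded support. If $\kappa>0$, multiply next by $1-\rho(ML)$. Both factors are annihilated by $\partial_x-\partial_y$. If $\kappa=0$, use instead $\rho(M^{-1}\log x)\rho(M^{-1}\log y)$, and in one dimension use a single such factor.

For each cutoff $\chi$, the additional gradient term $\iint(x\chi_x^2+y\chi_y^2)F^2$, or its one-dimensional analogue, is $O(1/M)$. All other terms converge by dominated convergence. On the remaining support the norm is equivalent to the $H^1$ norm, so the usual smoothing gives a test function. For $\kappa=\infty$ we smooth in $L$ only.

Finally, the Laguerre eigenfunctions of $h_0$ and their products belong to the stated spaces. They satisfy their eigenvalue equations against test functions, and hence against the whole space. Their completeness identifies the operators. Q.E.D.

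## References

[1] J. Ambjørn and R. Loll, Nucl. Phys. B 536 (1998) 407.

[2] R. Nakayama, Phys. Lett. B 325 (1994) 347.

[3] J. Ambjørn, L. Glaser, Y. Sato and Y. Watabiki, *2d CDT is 2d Hořava–Lifshitz quantum gravity*, arXiv:1302.6359.

[4] P. Di Francesco, E. Guitter and C. Kristjansen, *Generalized Lorentzian triangulations and the Calogero Hamiltonian*, hep-th/0010259.

[5] B. Durhuus and C.-W. H. Lee, *A string bit Hamiltonian approach to two-dimensional quantum gravity*, hep-th/0108149.

[6] C.-W. H. Lee and R. B. Mann, *String bit models of two-dimensional quantum gravity coupled with matter*, hep-th/0307231.

[7] C.-W. H. Lee and R. B. Mann, *On inhomogeneity of a string bit model for quantum gravity*, hep-th/0408053.

[8] H. F. Trotter, Pacific J. Math. 8 (1958) 887.

[9] K. Kuwae and T. Shioya, Comm. Anal. Geom. 11 (2003) 599.

[10] T. Ando and K. Nishio, Tôhoku Math. J. 22 (1970) 65.

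[11] V. M. Adamyan, Methods Funct. Anal. Topology 13 (2007) 103.

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. II and IV (Academic Press, 1975 and 1978).

[13] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
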